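\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumitem,geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\GG}{\tilde{\Gamma}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sh}{sh}

\title[Green's Functions and $p$-Hardy Weights on Lattices]{On the Asymptotics of Green's Functions and Optimal $p$-Hardy Weights on Lattices}
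\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the behaviour at infinity of the Green's function of the discrete $p$-Laplacian, of its gradient, and of the associated optimal Hardy weight on every $\ZZ^d$-periodic graph, for all $1<p<\infty$ and $d\geq2$. On $\ZZ^d$ with $p<d$, the weight is $((d-p)/p)^p|x|_q^{-p}+O(|x|^{-p-1})$, where $q=p/(p-1)$. On $\ZZ^d$ we also find the exact order of the difference between the Green's function and its counterpart in the continuum. The relative error is $|x|^{-2}$ for $p\leq2$. For $p>2$ it is $|x|^{-q}$, and it is caused by layers along the coordinate hyperplanes whose profile is given by the Hurwitz zeta function.\\[4mm]
\noindent 2020 {\em Mathematics Subject Classification.} Primary 31C20; Secondary 31C45, 35B27, 35J92, 39A12.
\end{abstract}

\maketitle

\section{Introduction}
In 1953, Duffin \cite{Duf} showed that the Green's function of the Laplacian on $\ZZ^3$ equals $(4\pi|x|_2)^{-1}+O(|x|^{-3})$. Expansions of this kind, see \cite{Spi,Uch}, underlie most of quantitative potential theory on lattices. Keller, Pinchover and Pogorzelski \cite{KPP} used them to prove that $\ZZ^d$, $d\geq3$, carries a Hardy weight
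\begin{equation}\label{eq:KPP}
w(x)=\frac{(d-2)^2}{4|x|_2^2}+O(|x|^{-3})
\end{equation}
which is \emph{optimal} in the sense of \cite{DFP}. The linear theory was continued in \cite{KL} for variable coefficients, and in \cite{HKP} for general random walks and $d=2$.

Hardy's inequality, however, is an inequality in $\ell^p$. Following work in the continuum \cite{DP}, Fischer \cite{Fis} proved that a sufficiently regular Green's function $G$ of the $p$-Laplacian $L$ on a graph yields the optimal $p$-Hardy weight
\[
w=\frac{L(G^{1/q})}{G^{(p-1)/q}},\qquad q=\frac{p}{p-1}.
\]
See \cite{DKP,FN} for recent developments. He computed $w$ on $\NN$, on regular trees and on model graphs, where the problem has one variable. On $\ZZ^d$ the construction remains implicit, see \cite[Example~6.4]{Fis}. To know which inequality it produces, one needs the asymptotics of $G$ and of its gradient. For $p\neq2$ there is no Fourier representation and no random walk, and we are not aware of an asymptotic formula for $G$ in any dimension $d\geq2$. The closest results we know are the Harnack inequality \cite{HS}, the leading order of the $d$-capacity of a point in a large subset of $\ZZ^d$ \cite{CNS}, and estimates for sums of powers of Green's functions \cite{GHHS}.

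We solve this problem for all $p$ and $d$. On $\ZZ^d$ with $p<d$ we obtain
\begin{align*}
G(x)&=c_{p,d}\,|x|_q^{-\frac{d-p}{p-1}}\bigl(1+O(|x|^{-\min\{2,q\}})\bigr),\\
w(x)&=\Bigl(\frac{d-p}{p}\Bigr)^p\frac{1}{|x|_q^{p}}+O(|x|^{-p-1}),
\end{align*}
with an explicit constant $c_{p,d}$. The exponent $\min\{2,q\}$ is sharp for every $p$, and for $p>2$ we compute the term of relative order $|x|^{-q}$, which has no linear analogue. The leading terms of $G$, $\nabla G$ and $w$ are identified on every periodic graph. This class contains all crystal lattices and all Cayley graphs of virtually abelian groups of rank at least two.

For the $p$-Laplacian on $\RR^d$, such asymptotics go back to \cite{Ser,KV}. There one can use that the equation is uniformly elliptic near the fundamental solution. This fails here: the continuum limit of $\ZZ^d$ is the pseudo $p$-Laplacian \cite{BK}, which degenerates wherever a single partial derivative vanishes. On a general periodic graph the limit equation is not even explicit, so we cannot borrow regularity from it as in linear homogenisation \cite{AL}. See \cite{KS} for this difficulty in the continuum.

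Our proof has three parts. First, we show that closeness of gradients in the mean implies closeness at every point. This is a De Giorgi iteration. It uses discrete forms of two devices from the theory of orthotropic functionals: the equation for one derivative is tested with a function of another \cite{BBLV}, and for $p<2$ the singular coefficient is removed by an integration by parts, as in \cite{BBL}. Second, we obtain convergence in the mean from a scale invariant pair of test functions related to those of \cite{DS}. Third, on $\ZZ^d$ we replace $|x|_q^q$ by a function whose discrete $p$-Laplacian is exactly constant, and estimate the remainder by a blow-up argument in the manner of \cite{Sim}.

Section~\ref{sec:setting} contains the setting and the main results. The three parts of the proof occupy Sections~\ref{sec:gradient}, \ref{sec:periodic} and~\ref{sec:lattice}. The Hardy weights are computed in Section~\ref{sec:hardy}, and Section~\ref{sec:examples} gives applications and examples.

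\section{Preliminaries and Main Results}\label{sec:setting}

\subsection{Periodic Graphs and $p$-Laplacians}
Throughout, $d\geq2$, $1<p<\infty$, and
\[
q:=\frac p{p-1},\qquad \gamma:=\frac{d-p}{p-1},\qquad\text{so that}\quad(\gamma+1)(p-1)=d-1,\quad \frac\gamma q=\frac dp-1.
\]
We write $t^{\jp{a}}:=|t|^a\sgn t$ and $\phi(t):=t^{\jp{p-1}}$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants. For $s\neq t$ we have the elementary estimates
\begin{equation}\label{eq:elem}
\frac{\phi(s)-\phi(t)}{s-t}\asymp(|s|+|t|)^{p-2}\asymp(|s|+|s-t|)^{p-2}\asymp\frac{|s^{\jp{p/2}}-t^{\jp{p/2}}|^2}{|s-t|^2}.
\end{equation}
In particular, with $\bar p:=\max\{p,2\}$,
\begin{equation}\label{eq:mono}
(\phi(s)-\phi(t))(s-t)\gtrsim M^{p-\bar p}|s-t|^{\bar p}\qquad\text{if }|s|,|t|\leq M.
\end{equation}

Let $X=Y\times\ZZ^d$ with $Y$ finite, and let $z\in\ZZ^d$ act by translation $x\mapsto x+z$ in the second component. A \emph{periodic graph} is a symmetric, translation invariant function $b\colon X\times X\to[0,\infty)$ with zero diagonal which is locally finite and connected. Here $x\sim y$ means $b(x,y)>0$. We identify $Y$ with $Y\times\{0\}$ and fix $o\in Y$. The \emph{Euclidean lattice} is $X=\ZZ^d$ with $b=1$ on nearest neighbours and $b=0$ otherwise.

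We denote the second component of $x$ by $\bar x$, and functions on $\RR^d$ are evaluated at $x$ through $\bar x$. The $\ell^r$-norm on $\RR^d$ is $|\cdot|_r$, and $|\cdot|:=|\cdot|_\infty$. We set
\[
\jp{x}:=1+|x|,\qquad Q_R(x):=\{y\in X:|\bar y-\bar x|\leq R\},\qquad Q_R:=Q_R(o).
\]
By periodicity, any $x,y$ are joined by a path of length $\lesssim1+|\bar x-\bar y|$ within bounded distance of the segment $[\bar x,\bar y]$. As $d\geq 2$, vertices with $|x|\asymp|y|\asymp R$ are, for large $R$, joined by a path of length $\lesssim R$ on which $|\cdot|\asymp R$.

For $u\colon X\to\RR$ put
\[
\nabla_{x,y}u:=u(x)-u(y),\qquad|\nabla u|(x):=\max_{y\sim x}|\nabla_{x,y}u|,\qquad D_iu:=u(\cdot+e_i)-u.
\]
The gradient of a function on $\RR^d$ is denoted by $\partial$. The \emph{$p$-Laplacian} and its form are
\[
Lu(x):=\sum_{y}b(x,y)\phi(\nabla_{x,y}u),\qquad h(u,\psi):=\frac12\sum_{x,y}b(x,y)\phi(\nabla_{x,y}u)\nabla_{x,y}\psi,
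\]
and $h(\psi):=h(\psi,\psi)$ is the \emph{energy}. We call $u$ \emph{harmonic} where $Lu=0$. Green's formula $h(u,\psi)=\sum_X\psi Lu$ holds for $\psi$ in the space $C_c(X)$ of finitely supported functions. Testing with $1_K(u-v)_+$ gives the \emph{comparison principle}: if $Lu\leq Lv$ on a finite set $K$ and $u\leq v$ on its exterior boundary, then $u\leq v$ on $K$.

We use two more standard facts. By the Loomis--Whitney inequality \cite{LW}, a finite set $B\subseteq\ZZ^d$ which meets at most $n$ lines in each coordinate direction has $\#B\leq n^{d/(d-1)}$. Next, let $C\geq 1$ and $\theta>0$, and let $y_k\geq0$ with $y_0$ small in terms of $C,\theta,d$. Then
\begin{equation}\label{eq:iter}
y_{k+1}\leq C^{k+1}y_k^{1+\theta}\ \text{ for }k<K\quad\implies\quad y_k\leq2^{-dk}y_0\ \text{ for }k\leq K.
\end{equation}
Indeed, induction gives $y_k\leq\max\{2^d,C^{1/\theta}\}^{-k}y_0$.

\subsection{Hardy Weights}
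Let $V\subseteq X$ be connected. A function $w\gneq0$ is a \emph{Hardy weight} in $V$ if $h(\psi)\geq\sum w|\psi|^p$ for all $\psi\in C_c(V)$. It is \emph{optimal} if
\begin{enumerate}[label=(\roman*)]
\item no $\tilde w\gneq w$ is a Hardy weight in $V$,
\item the ground state, that is, the positive solution of $Lf=wf^{p-1}$ in $V$ which vanishes outside $V$, is not in $\ell^p(V,w)$, and
\item $(1+\epsilon)w$ is not a Hardy weight in $V\setminus K$ for any $\epsilon>0$ and finite $K$.
\end{enumerate}
For $u\geq0$ we set $w_u:=L(u^{1/q})/u^{(p-1)/q}$ on $\{u>0\}$. We need the following special case of Fischer's theorem.

\begin{proposition}[{\cite[Corollary~2.4]{Fis}}]\label{prop:Fischer}
Let $V$ be infinite and connected, and assume that it admits a Hardy weight. Let $u>0$ on $V$ and $u=0$ elsewhere, and let $Lu$ be non-negative and finitely supported on $V$. Assume that $u^{-1}(I)$ is finite for every compact $I\subseteq(0,\infty)$, and that $u(x)/u(y)$ is bounded over all $x\sim y$ in $V$. Then $w_u$ is an optimal Hardy weight in $V$.
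\end{proposition}

\subsection{The Effective Norm}
Define $h_Y$ like $h$, but with $x$ restricted to $Y$. For $\xi\in\RR^d$ let $\ell_\xi$ minimise $h_Y(f)$ among all $f$ with $f(o)=0$ and $f(x+z)=f(x)+\xi\cdot z$ for all $x,z$. The minimiser is unique by strict convexity, and
\[
N(\xi):=h_Y(\ell_\xi)^{1/p}
\]
is a norm on $\RR^d$. Let $\rho$ be the dual norm, $\omega$ the volume of $\{\rho\leq1\}$, and $c_0:=(d\omega)^{-1/(p-1)}$. We set
\[
\Gamma:=g\circ\rho,\qquad g(r):=\begin{cases}c_0\,r^{-\gamma}/\gamma,&p\neq d,\\-c_0\log r,&p=d.\end{cases}
\]
By Lemma~\ref{lem:corr} below, $\rho$ is $C^1$ away from $0$ and $N(\partial\rho)=1$. Hence
\[
\pi(x):=\frac12\sum_yb(x,y)\bigl|\nabla_{x,y}\ell_{\partial\rho(x)}\bigr|^p
\]
is a probability vector on each cell $Y+z$, $z\neq0$. If $\#Y=1$, then $\ell_\xi(x)=\xi\cdot x$ and $\pi=1$. On the Euclidean lattice, $N=|\cdot|_p$ and $\rho=|\cdot|_q$.

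\subsection{Main Results}
All asymptotic statements refer to $|x|\to\infty$ and are uniform in the direction of $x$.

\begin{theorem}[Green's functions on periodic graphs]\label{thm:periodic}
Let $b$ be a periodic graph.
\begin{enumerate}[label=(\alph*)]
\item Assume that $Lu$ is finitely supported and that $u$ has a limit in $[-\infty,\infty]$ at infinity. Define $\lambda$ by $\phi(\lambda)=\sum_XLu$. Then there is $a\in\RR$ such that, for $y\sim x$,
\begin{equation}\label{eq:main}
u(x)=a+(\lambda+o(1))\Gamma(x),\qquad\nabla_{x,y}u=\lambda\nabla_{x,y}\ell_{\partial\Gamma(x)}+o(|x|^{-\gamma-1}).
\end{equation}
\item There is exactly one function $G$ with $LG=1_o$, $G/\Gamma\to1$ and, if $p\geq d$, $G(o)=0$. For $p<d$ it is the minimal positive Green's function.
\end{enumerate}
\end{theorem}

For $p\geq d$, the function $-G$ is the quasilinear potential kernel. To state the second result, let $\zeta(s,t)$ be the Hurwitz zeta function and put
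\[
H(n):=-q\,\zeta\bigl(1-q,|n|+\tfrac12\bigr),\quad n\in\ZZ,\qquad S(x):=\sum_{i=1}^dH(x_i),\quad x\in\ZZ^d.
\]
Recall that $\zeta(s,t)-\zeta(s,t+1)=t^{-s}$, and $\zeta(s,t)=\frac{t^{1-s}}{s-1}+\frac{t^{-s}}2+O(t^{-s-1})$ as $t\to\infty$. This gives the only two properties of $H$ that we use:
\begin{equation}\label{eq:H}
H(n\pm1)-H(n)=\pm q\bigl(n\pm\tfrac12\bigr)^{\jp{q-1}},\qquad H(n)=|n|^q+O(\jp{n}^{q-2}).
\end{equation}

\begin{theorem}[Sharp expansion on $\ZZ^d$]\label{thm:lattice}
On the Euclidean lattice there is a constant $a$, with $a=0$ if $p<d$, such that
\begin{equation}\label{eq:sharp}
G(x)=g\bigl(S(x)^{1/q}\bigr)+a+O(|x|^{-\gamma-2}).
\end{equation}
Thus $G=\Gamma+a+O(|x|^{-\gamma-2})$ if $p\leq2$, whereas for $p>2$
\begin{equation}\label{eq:layer}
G(x)=\Gamma(x)+a+\frac{c_0}{q\,|x|_q^{\gamma+q}}\sum_{i=1}^d\bigl(|x_i|^q-H(x_i)\bigr)+O(|x|^{-\gamma-2}),
\end{equation}
with strictly positive summands. For every $p$,
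\[
0<\limsup_{|x|\to\infty}|x|^{\gamma+\min\{2,q\}}\,|G(x)-\Gamma(x)-a|<\infty.
\]
\end{theorem}

The third result compares the optimal weight with the classical one,
\[
w^H(r):=\Bigl|\frac{g'(r)}{q\,g(r)}\Bigr|^p=\begin{cases}\bigl(\frac{|d-p|}p\bigr)^p\,r^{-p},&p\neq d,\\[1mm]\bigl(\frac{d-1}d\bigr)^d(r\log r)^{-d},&p=d,\end{cases}\qquad r>1.
\]

\begin{theorem}[Optimal Hardy weights]\label{thm:hardy}
Let $b$ be a periodic graph. Let $V=X$ if $p<d$, and let $V$ be the infinite component of $X\setminus\{o\}$ otherwise. Then $w:=w_{|G|}$ is an optimal Hardy weight in $V$, and
\begin{equation}\label{eq:w}
w(x)=(\pi(x)+o(1))\,w^H(\rho(x)).
\end{equation}
The same formula holds for $w_u$ whenever $u\geq0$ is strictly positive and harmonic outside a finite set and tends to $0$ or $\infty$. On the Euclidean lattice,
\begin{equation}\label{eq:wlattice}
w(x)=\Bigl|\frac{g'(|x|_q)}{q\,(\Gamma(x)+a)}\Bigr|^p\bigl(1+O(|x|^{-1})\bigr),
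\end{equation}
which for $p<d$ equals $\bigl(\frac{d-p}p\bigr)^p|x|_q^{-p}+O(|x|^{-p-1})$.
\end{theorem}

\begin{remark}
We obtain no rate of convergence on general periodic graphs. The error term in \eqref{eq:wlattice} matches \eqref{eq:KPP}, but we do not claim that it is sharp. For $p=2<d$ it can be improved by one power, see \cite{HKP}.
\end{remark}

\section{Gradient Estimates}\label{sec:gradient}

\subsection{The Functions $\ell_\xi$}
If $f$ has periodic increments and $\psi$ is periodic, then $h_Y(f,\psi)=\sum_Y\psi Lf$. By minimality,
\begin{equation}\label{eq:cell}
h_Y(\ell_\xi,\psi)=0\qquad\text{for all periodic }\psi.
\end{equation}
Hence $h_Y(\ell_\xi,\ell_{\xi'})=A(\xi)\cdot\xi'$, where
\[
A(\xi):=\frac12\sum_{x\in Y}\sum_yb(x,y)\phi(\nabla_{x,y}\ell_\xi)(\bar x-\bar y).
\]
From now on, $\alpha>0$ is a small exponent which may decrease from line to line.

\begin{lemma}\label{lem:corr}
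The maps $\xi\mapsto\ell_\xi(x)$ are locally $\alpha$-H\"older continuous. Moreover, $\rho\in C^{1,\alpha}_{\mathrm{loc}}(\RR^d\setminus\{0\})$, $N(\partial\rho)=1$, and
\begin{equation}\label{eq:flux}
A(\partial\Gamma(z))=-\frac{z}{d\omega\,\rho(z)^d},\qquad z\neq0.
\end{equation}
\end{lemma}
\begin{proof}
For bounded $\xi,\xi'$, inequality \eqref{eq:mono} gives
\[
(A(\xi)-A(\xi'))\cdot(\xi-\xi')\gtrsim\max_Y|\nabla(\ell_\xi-\ell_{\xi'})|^{\bar p}\gtrsim|\xi-\xi'|^{\bar p}.
\]
So $\ell_\xi$ and $A(\xi)$ are locally H\"older continuous in $\xi$, and $\xi$ is a H\"older continuous function of $A(\xi)$. By convexity, $N(\xi')^p\geq N(\xi)^p+pA(\xi)\cdot(\xi'-\xi)$, whence $A=\partial(N^p/p)$. If $\xi$ maximises $z\cdot\xi$ subject to $N(\xi)=1$, then $A(\xi)=z/\rho(z)$ by Lagrange's rule. Thus the maximiser is unique and H\"older continuous in $z$, and it equals $\partial\rho(z)$. Now \eqref{eq:flux} follows from $A(t\xi)=\phi(t)A(\xi)$ and $g'(r)=-c_0r^{-\gamma-1}$.
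\end{proof}

\subsection{A Level Set Inequality}
The differences $D_iu$ of a harmonic function solve linear equations whose coefficients may vanish or blow up on any edge. The next lemma is one step of a De Giorgi iteration which is insensitive to this.

\begin{lemma}\label{lem:step}
There is $C_0$ with the following property. Let $Lu=0$ and $|\nabla u|\leq1$ on $Q_R$. Let $e\in\{e_1,\dots,e_d\}$ and $v=u(\cdot+e)-u$. Let $t\geq-1$, $0<\delta\leq1$ and $r\geq0$ satisfy $\delta R\geq C_0$ and $r+\delta R\leq R/2$. Then the sets
\[
B:=\{x\in Q_{r+\delta R}:v(x)>t\},\qquad B':=\{x\in Q_r:v(x)>t+3\delta\}
\]
satisfy $(\#B'/R^d)^{1-1/d}\lesssim\delta^{-2p-1}\,\#B/R^d$. The constants depend only on $p$ and the graph.
\end{lemma}
\begin{proof}
Fix paths $P(x,e_i)$ from $x$ to $x+e_i$, periodically in $x$, and let $k_0$ bound their lengths. Put $l:=\delta R/5$ and $Q^j:=Q_{r+jl}$. We take $C_0$ so large that $l$ is much larger than the extent of any edge and of any of these paths. For $j=2,3$ let $0\leq\eta_j\leq1$ be a smooth function of $\bar x$ which equals $1$ on $Q^j$, vanishes outside $Q^{j+1}$, and has first and second derivatives of order $l^{-1}$ and $l^{-2}$. Note that $|D_iu|\leq k_0$ on $Q^5$.

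Set $\Phi_{x,y}(\tau):=\phi(\nabla_{x,y}u+\tau)-\phi(\nabla_{x,y}u)$. Translates of $u$ are harmonic, so
\begin{equation}\label{eq:diff}
\sum_{x,y}b(x,y)\Phi_{x,y}(\nabla_{x,y}D_iu)\nabla_{x,y}\psi=0,\qquad\psi\in C_c(Q^4).
\end{equation}
Let $W:=(v-t)_+$. Define $E(f,K):=\sum_{x\in K}\sum_yb(x,y)E_{x,y}(f)$, where
\[
E_{x,y}(f):=\begin{cases}|\nabla_{x,y}f|^2,&p<2,\\|\nabla_{x,y}u|^{p-2}|\nabla_{x,y}f|^2+|\nabla_{x,y}f|^p,&p\geq2.\end{cases}
\]

\emph{1. Claim: We have}
\begin{align}
E(W,Q^3)&\lesssim l^{-2}\#B,\label{eq:cacc1}\\
E\bigl(D_iu,Q^2\cap\{v\geq t+\delta\}\bigr)&\lesssim\delta^{-p}l^{-2}\#B\qquad\text{for all $i$, if }p\geq2.\label{eq:cacc2}
\end{align}

Let $p\geq2$. Take $F=(D_iu-s)_+$ with $s\geq-k_0$, and $f\in C_c(Q^4)$ with $0\leq f\leq1$. Insert $\psi=Ff^p$ in \eqref{eq:diff}. Replacing $\nabla D_iu$ by $\nabla F$ does not increase any summand. Indeed, a summand changes only if $F$ vanishes at exactly one endpoint, and then $\nabla\psi$, $\nabla F$ and $\nabla D_iu$ have a common sign and $|\nabla F|\leq|\nabla D_iu|$. Orient each edge so that $f(x)\geq f(y)$. Then
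\[
\nabla_{x,y}\psi=f(x)^p\nabla_{x,y}F+O\bigl(f(x)^{p-1}|\nabla_{x,y}f|\bigr).
\]
By \eqref{eq:elem}, $|\Phi_{x,y}(\tau)|\asymp|\nabla_{x,y}u|^{p-2}|\tau|+|\tau|^{p-1}$. Young's inequality and $f^{p-1}\leq f^{p/2}$ now give
\begin{equation}\label{eq:cacc}
E(F,\{f=1\})\lesssim E(f,\{F>0\}).
\end{equation}
The choice $F=W$, $f=\eta_3$ yields \eqref{eq:cacc1}. Next let $f=\min\{\eta_2,W/\delta\}$. This function is supported in $Q^3\cap B$, so $E(f,X)\lesssim l^{-2}\#B+\delta^{-p}E(W,Q^3)$. Thus \eqref{eq:cacc} with $F=D_iu+k_0$ yields \eqref{eq:cacc2}.

Let $p<2$ and $\eta=\eta_3$. Use \eqref{eq:diff} for $v$ with $\psi=W\eta^2$, and write $\nabla_{x,y}\psi=\eta(x)^2\nabla_{x,y}W+W(y)\nabla_{x,y}\eta^2$. As $|\nabla u|\leq1$, we have $\Phi(\nabla v)\nabla W\gtrsim|\nabla W|^2$. In the second term we use $\Phi_{x,y}(\nabla_{x,y}v)=\phi(\nabla_{x+e,y+e}u)-\phi(\nabla_{x,y}u)$ and sum by parts. This gives
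\begin{align*}
\Sigma:=\sum_{x,y}b(x,y)\eta(x)^2|\nabla_{x,y}W|^2&\lesssim\sum_{x\sim y}\bigl|W(y+e)\nabla_{x+e,y+e}\eta^2-W(y)\nabla_{x,y}\eta^2\bigr|\\
&\lesssim l^{-1}\sum_y\eta(y)|W(y+e)-W(y)|+l^{-2}\#B.
\end{align*}
Bound $|W(y+e)-W(y)|$ by the increments of $W$ along $P(y,e)$, where $\eta=\eta(y)+O(l^{-1})$. Only edges meeting $B$ contribute. So $\Sigma\lesssim l^{-1}(\Sigma\,\#B)^{1/2}+l^{-2}\#B$ by the Cauchy--Schwarz inequality, and \eqref{eq:cacc1} follows.

\emph{2. Claim: For each $i$, the number of lines $x+\ZZ e_i$ which meet $B'$ is $\lesssim\delta^{-2p}\#B/l$.}

On each such line choose $x_0\in B'$, and put $x_j:=x_0+je_i$ for $0\leq j\leq l$. At most $\#B/l$ lines have all $x_j$ in $B$. Consider one of the other lines, so that $v(x_j)\leq t$ for some $j$. Below, each vertex lies on a bounded number of the paths used, so the estimates can be summed over the lines.

If $p<2$, the Cauchy--Schwarz inequality gives $\delta^2\lesssim l\sum_jE(W,P(x_j,e_i))$, and the claim follows from \eqref{eq:cacc1}.

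Let $p\geq2$ and $P_j:=P(x_j,e)\subseteq Q^2$. Let $J$ be the first index such that $v<t+\delta$ somewhere on $P_J$. If $v(x_J)\geq t+2\delta$, then $W$ varies by at least $\delta$ on $P_J$, so $E(W,P_J)\gtrsim\delta^p$. By \eqref{eq:cacc1}, this happens for $\lesssim\delta^{-p}l^{-2}\#B$ lines.

Otherwise $v(x_0)-v(x_J)>\delta$. Now $v(x_j)$ is the sum of the increments of $u$ along $P_j=P_0+je_i$. Hence $P_0$ has an edge $(y,y')$ for which $s_j:=\nabla_{y+je_i,y'+je_i}u$ satisfies $|s_J-s_0|\geq\delta/k_0$. The difference $s_{j+1}-s_j$ is the increment of $D_iu$ along the same edge of $P_j$ that defines $s_j$. So \eqref{eq:elem} gives
\[
\delta^p\lesssim\bigl|s_J^{\jp{p/2}}-s_0^{\jp{p/2}}\bigr|^2\leq l\sum_{j<J}\bigl|s_{j+1}^{\jp{p/2}}-s_j^{\jp{p/2}}\bigr|^2\lesssim l\sum_{j<J}E(D_iu,P_j).
\]
For $j<J$ we have $v\geq t+\delta$ on $P_j$. By \eqref{eq:cacc2}, this case occurs for $\lesssim\delta^{-2p}\#B/l$ lines, and the claim is proved.

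The lemma follows from the Loomis--Whitney inequality on each orbit $y+\ZZ^d$, $y\in Y$.
\end{proof}

\subsection{From Mean to Pointwise Estimates}

\begin{proposition}\label{prop:flat}
For every $\epsilon>0$ there is $\nu>0$ with the following property. If $R>0$, $|\xi|\leq1$, and $Lu=0$ and $|\nabla u|\leq1$ on $Q_R(x)$, then
\[
\sum_{Q_R(x)}|\nabla(u-\ell_\xi)|^p\leq\nu R^d\quad\implies\quad|\nabla(u-\ell_\xi)|(x)\leq\epsilon.
\]
\end{proposition}
\begin{proof}
We may assume that $x\in Y$ and $u(o)=0$. We may also assume that $R$ is large, since for bounded $R$ it suffices to decrease $\nu$. Let $0<\epsilon_1<1$ and fix $i$. Put $\delta_k:=2^{-k-3}\epsilon_1$ and
\[
t_0:=\xi_i+\epsilon_1,\quad t_{k+1}:=t_k+3\delta_k,\qquad r_0:=R/2,\quad r_{k+1}:=r_k-\delta_kR.
\]
Let $y_k:=R^{-d}\#(Q_{r_k}\cap\{D_iu>t_k\})$. Chebyshev's inequality gives $y_0\lesssim\epsilon_1^{-p}\nu$. By Lemma~\ref{lem:step}, $y_{k+1}\leq C(\epsilon_1)^{k+1}y_k^{d/(d-1)}$ as long as $\delta_kR\geq C_0$. Let $K$ be the first index with $\delta_KR<C_0$. For small $\nu$, \eqref{eq:iter} gives
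\[
R^dy_K\leq(2^{-K}R)^dy_0\leq(8C_0/\epsilon_1)^dy_0<1.
\]
So $y_K=0$. Applying the same argument to $-u$, we obtain $|D_iu-\xi_i|\leq2\epsilon_1$ on $Q_{R/4}$ for all $i$.

Define $\tilde u(y+z):=u(y)+\xi\cdot z$ for $y\in Y$, $z\in\ZZ^d$. Then $|\nabla(u-\tilde u)|\lesssim\epsilon_1$ on $Y$, and hence $|L\tilde u|\lesssim\epsilon_1^\alpha$ on $Y$. The function $\psi:=\tilde u-\ell_\xi$ is periodic and $|\psi|\lesssim1$. By \eqref{eq:mono} and \eqref{eq:cell},
\[
\max_Y|\nabla\psi|^{\bar p}\lesssim h_Y(\tilde u,\psi)-h_Y(\ell_\xi,\psi)=\sum_Y\psi L\tilde u\lesssim\epsilon_1^\alpha.
\]
It remains to choose $\epsilon_1$ small.
\end{proof}

\section{Green's Functions on Periodic Graphs}\label{sec:periodic}

\subsection{Decay of the Gradient}
For $s<t$ let $T_{s,t}u:=\min\{\max\{u,s\},t\}$. All summands of $h(u,T_{s,t}u)$ are non-negative. We say that $u$ has \emph{bounded flux} if $Lu$ is finitely supported and
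\begin{equation}\label{eq:level}
h(u,T_{s,t}u)\leq C(t-s)\qquad\text{for some $C$ and all }s<t.
\end{equation}
Taking for $s,t$ the values at the ends of an edge shows that $|\nabla u|$ is bounded in terms of $C$. In this section, constants may depend on $u$.

\begin{lemma}\label{lem:decay}
If $u$ has bounded flux, then $|\nabla u|(x)\lesssim\jp{x}^{-\gamma-1}$.
\end{lemma}
\begin{proof}
Let $|x|$ be large, $R:=\lfloor|x|/2\rfloor$ and $l(y):=R+1-|\bar y-\bar x|$. Let $y$ maximise $l^{\gamma+1}|\nabla u|$ over $Q_R(x)$, and write $l=l(y)$ and $M=|\nabla u|(y)$. It suffices to show $l^{\gamma+1}M\lesssim1$, so we may assume that $l$ is large and $M>0$. On $Q_{l/2}(y)\subseteq Q_R(x)$ we have $Lu=0$ and $|\nabla u|\leq2^{\gamma+1}M$. The conclusion of Proposition~\ref{prop:flat} fails at $y$ for $u/(2^{\gamma+1}M)$, $\xi=0$ and $\epsilon=2^{-\gamma-2}$. This gives the first inequality in
\[
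l^dM^p\lesssim\sum_{Q_{l/4}(y)}|\nabla u|^p\lesssim lM.
\]
The second follows from \eqref{eq:level}, since the values of $u$ on $Q_{l/4}(y)$ and its neighbours lie in an interval of length $\lesssim lM$. Thus $l^{d-1}M^{p-1}\lesssim1$.
\end{proof}

\subsection{An Approximate Green's Function}
Set $\GG:=0$ on $Y$, and elsewhere
\[
\GG(x):=\Gamma(x)+\ell_\xi(x)-\xi\cdot\bar x,\qquad\text{where }\xi=\partial\Gamma(x).
\]
For fixed $\xi$, the function $\ell_\xi(x)-\xi\cdot\bar x$ is periodic. So Lemma~\ref{lem:corr} and homogeneity give, for $y\sim x$,
\begin{equation}\label{eq:GG}
\GG(x)=\Gamma(x)+O(|x|^{-\gamma-1}),\qquad\nabla_{x,y}\GG=\nabla_{x,y}\ell_{\partial\Gamma(x)}+O(|x|^{-\gamma-1-\alpha}).
\end{equation}

\begin{lemma}\label{lem:consistent}
For all $\psi\in C_c(X)$,
\[
|h(\GG,\psi)-\psi(o)|\lesssim\sum_x\jp{x}^{1-d-\alpha}|\nabla\psi|(x).
\]
\end{lemma}
\begin{proof}
We write $\approx$ for equality up to an error of this size. For $x\in Y$ and $y\sim x$ let $j_{x,y}(z):=\phi(\nabla_{x,y}\ell_{\partial\Gamma(z)})$, with the convention $\partial\Gamma(0)=0$. By \eqref{eq:GG},
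\[
h(\GG,\psi)\approx\frac12\sum_{x\in Y}\sum_yb(x,y)\sum_{z\in\ZZ^d}j_{x,y}(z)\bigl(\psi(x+z)-\psi(y+z)\bigr).
\]
For bounded $z'$ we have $|j_{x,y}(z+z')-j_{x,y}(z)|\lesssim\jp{z}^{1-d-\alpha}$. Hence we may shift $z$ by a bounded amount in any difference of two nearby values of $\psi$. Write $y=y'+\bar y$ with $y'\in Y$, and split $\psi(x+z)-\psi(y+z)$ into
\[
[\psi(x+z)-\psi(o+z)]-[\psi(y'+z+\bar y)-\psi(o+z+\bar y)]+[\psi(o+z)-\psi(o+z+\bar y)].
\]
After a shift of the second bracket, the first two combine to $\psi(x+z)-\psi(y'+z)$. This contributes zero for each $z$, by \eqref{eq:cell}. Telescoping and shifting turn the third bracket into $-\sum_i\bar y_iD_i\psi(o+z)$. Therefore
\[
h(\GG,\psi)\approx\sum_z\sum_iA_i(\partial\Gamma(z))\,D_i\psi(o+z).
\]
As in the flow constructions of \cite{Lyo,CNS}, we replace $A_i(\partial\Gamma(z))$ by the flux of the field \eqref{eq:flux} through the common face of the unit cubes centred at $z$ and $z+e_i$. This changes it by $O(\jp{z}^{-d})$. The field has divergence $-\delta_0$, so summation by parts shows that the new sum is $\psi(o)$.
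\end{proof}

\subsection{Proof of Theorem~\ref{thm:periodic}}
Let $\eta_R(x):=\min\{1,(2-|x|/R)_+\}$.

\begin{proposition}\label{prop:asym}
Every $u$ of bounded flux satisfies \eqref{eq:main}, where $\phi(\lambda)=\sum_XLu$.
\end{proposition}
\begin{proof}
Let $\mathcal A_R:=\{R/4\leq|x|\leq4R\}$ and choose $x_R\in\mathcal A_R$. We say that uniformly bounded functions on $\mathcal A_R$ \emph{vanish in the mean} if the averages of their moduli tend to $0$ as $R\to\infty$. The same then holds for all positive powers of the moduli. We first show that
\begin{equation}\label{eq:mean}
R^{\gamma+1}|\nabla(u-\lambda\GG)|\quad\text{vanishes in the mean.}
\end{equation}

\emph{Case $p\neq d$.} By Lemma~\ref{lem:decay} we have $|u|\lesssim\jp{x}^{-\gamma}$ after subtracting a constant $a$. Put $\sigma:=u/\GG$ for large $|x|$, and $\sigma:=0$ elsewhere. Then $|\sigma|\lesssim1$, $|\nabla\sigma|\lesssim\jp{x}^{-1}$, and for large $|x|$
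\begin{align}
\nabla_{x,y}u&=\sigma(x)\nabla_{x,y}\GG+\GG(y)\nabla_{x,y}\sigma,\label{eq:product}\\
\nabla_{x,y}(|\sigma|^p/p)&=\phi(\sigma(x))\nabla_{x,y}\sigma+O(|x|^{-1-\alpha}).\notag
\end{align}
By Green's formula, $h(u,\eta_R\sigma)$ is bounded in $R$. By Lemma~\ref{lem:consistent}, so is $h(\GG,\eta_R|\sigma|^p/p)$. In both sums there are $O(R^d)$ terms containing $\nabla\eta_R$, each of size $O(R^{-d})$. Subtracting the two sums, we find
\[
\sum_{x,y}b(x,y)\eta_R(x)\bigl[\phi(\nabla_{x,y}u)-\phi(\sigma(x)\nabla_{x,y}\GG)\bigr]\nabla_{x,y}\sigma=O(1).
\]
By \eqref{eq:product}, all summands with large $|x|$ have the sign of $\GG(y)$, which is that of $\gamma$. We apply \eqref{eq:mono} with $M\asymp|x|^{-\gamma-1}$ and note that $\gamma-(\gamma+1)p=-d$. Letting $R\to\infty$, we obtain
\[
\sum_x\jp{x}^{-d}\bigl(\jp{x}|\nabla\sigma|(x)\bigr)^{\bar p}<\infty.
\]
So $R|\nabla\sigma|$ vanishes in the mean. The functions $z\mapsto\sigma(o+Rz)$ extend to uniformly Lipschitz functions on the connected set $\{1/4\leq|z|\leq4\}$. Each of their uniform limits has zero weak gradient, and is therefore constant. By the Arzel\`a--Ascoli theorem, $\osc_{\mathcal A_R}\sigma\to0$. By \eqref{eq:product}, $R^{\gamma+1}|\nabla(u-\sigma(x_R)\GG)|$ vanishes in the mean. With Lemma~\ref{lem:consistent} we get
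\[
\phi(\lambda)=h(u,\eta_R)=\phi(\sigma(x_R))\,h(\GG,\eta_R)+o(1)=\phi(\sigma(x_R))+o(1).
\]
Thus $\sigma\to\lambda$. This proves \eqref{eq:mean} and the first formula in \eqref{eq:main}.

\emph{Case $p=d$.} Let $f:=u-\lambda\GG$ and $\psi:=\eta_R(f-f(x_R))$. By Lemma~\ref{lem:decay}, $|\nabla f|\lesssim\jp{x}^{-1}$ and $\osc_{\mathcal A_R}f\lesssim1$, so $|\nabla\psi|\lesssim\jp{x}^{-1}$. Lemma~\ref{lem:consistent} gives
\[
h(u,\psi)-h(\lambda\GG,\psi)=\sum_X(\psi-\psi(o))Lu+O(1)=O(1).
\]
Again the terms containing $\nabla\eta_R$ are bounded in total. So $\sum_X|\nabla f|^d<\infty$ by \eqref{eq:mono}, which implies \eqref{eq:mean}.

\emph{Pointwise convergence.} Let $R=|x|$ and $M=CR^{-\gamma-1}$, with $C$ so large that $|\nabla u|\leq M$ and $|\lambda\partial\Gamma|\leq M$ on $\mathcal A_R$. Given $\epsilon$, take $\nu$ from Proposition~\ref{prop:flat}. By \eqref{eq:GG} and Lemma~\ref{lem:corr}, there is $\tau\in(0,1/2)$ such that for all large $R$
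\[
|\nabla(\lambda\GG-\ell_{\lambda\partial\Gamma(x)})|\leq\nu^{1/p}M/(2\#Y\cdot3^{d})\qquad\text{on }Q_{\tau R}(x).
\]
By \eqref{eq:mean}, Proposition~\ref{prop:flat} applies to $u/M$ on $Q_{\tau R}(x)$ once $R$ is large. It gives $|\nabla(u-\ell_{\lambda\partial\Gamma(x)})|(x)\leq\epsilon M$, which is the second formula in \eqref{eq:main}. For $p=d$, the first formula follows by summing $|\nabla f|=o(|x|^{-1})$ along paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Ad (a): If the limit of $u$ is not in $[s,t]$, then $T_{s,t}u$ is constant outside a finite set, and Green's formula gives \eqref{eq:level} with $C=\sum_X|Lu|$. Otherwise we split $[s,t]$ at the limit and use monotone convergence. So Proposition~\ref{prop:asym} applies.

Ad (b): Let $G_n$ minimise $h(\psi)/p-\psi(o)$ over $C_c(Q_n)$, so that $LG_n=1_o$ on $Q_n$. Testing with $T_{s,t}G_n-T_{s,t}0$ gives \eqref{eq:level} with $C=1$. Hence $|\nabla G_n|$ is bounded uniformly, and a subsequence of $G_n-G_n(o)$ converges pointwise. The limit $G$ satisfies $LG=1_o$, and it has bounded flux by Fatou's lemma. By Proposition~\ref{prop:asym} we have $G/\Gamma\to1$, after subtracting a constant if $p<d$.

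For uniqueness, compare a second solution with $G\pm\epsilon$ if $p<d$, and with $(1\pm\epsilon)G$ on $X\setminus\{o\}$ if $p\geq d$. Let $p<d$. Comparison with constants gives $G\geq0$. At a zero of $G$, the inequality $LG\geq0$ forces all neighbours to be zeros, so $G>0$. Finally, let $f>0$ satisfy $Lf\geq0$ outside a finite set $K\ni o$, and $f\geq G$ on $K$. As $G\to0$, comparison gives $G\leq f+\epsilon$ for all $\epsilon>0$. So $G$ is minimal.
\end{proof}

\section{The Sharp Expansion on the Euclidean Lattice}\label{sec:lattice}
In this section $X=\ZZ^d$ and $\rho=|\cdot|_q$. Thus
\[
h(u,\psi)=\sum_{x}\sum_i\phi(D_iu)D_i\psi,\qquad\partial_i\Gamma(z)=-c_0\,z_i^{\jp{q-1}}\rho(z)^{-\gamma-q}.
\]
We put $\kappa:=d/p$, $m:=d/q$ and $\mathcal O:=\{z\in\RR^d:z_1\cdots z_d\neq0\}$. A function is \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. By uniqueness, $G$ is symmetric.

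\subsection{A Discrete Radial Profile}
Let $U:=g(S^{1/q})$ where $S>0$, and $U:=0$ on the remaining finite set.

\begin{lemma}\label{lem:U}
We have $\sum_XLU=1$ and
\begin{align}
D_iU(x)&=-c_0\bigl(x_i+\tfrac12\bigr)^{\jp{q-1}}\rho(x)^{-\gamma-q}\bigl(1+O(|x|^{-1})\bigr),\label{eq:DU}\\
|LU(x)|&\lesssim\jp{x}^{-d-q}\sum_i\jp{x_i}^{q-2}.\label{eq:LU}
\end{align}
In particular, $\sum_{|x|\geq R}|LU|\lesssim R^{-2}$.
\end{lemma}
\begin{proof}
By \eqref{eq:H}, $S=\rho^q(1+O(|x|^{-\min\{2,q\}}))$, and $S(x\pm e_i)=S(x)(1+\tau_i^\pm)$ with
\[
\tau_i^\pm=\pm q\bigl(x_i\pm\tfrac12\bigr)^{\jp{q-1}}/S=O(|x|^{-1}).
\]
The derivative of $S\mapsto g(S^{1/q})$ is $-(c_0/q)S^{-\kappa}$. Hence
\[
U(x\pm e_i)-U(x)=\mp c_0\bigl(x_i\pm\tfrac12\bigr)^{\jp{q-1}}S^{-\kappa}\int_0^1(1+t\tau_i^\pm)^{-\kappa}\dd t,
\]
which proves \eqref{eq:DU}. The $(p-1)$-th power of the integral is $\Psi(\tau_i^\pm)$, where $\Psi(\tau)=1-\frac m2\tau+c\tau^2+O(\tau^3)$ for some constant $c$. Therefore
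\begin{align*}
d\omega\,S^mLU&=\sum_i\Bigl[\bigl(x_i+\tfrac12\bigr)\Psi(\tau_i^+)-\bigl(x_i-\tfrac12\bigr)\Psi(\tau_i^-)\Bigr]\\
&=\frac dS\sum_i\Bigl[H(x_i)-\frac{|x_i+\frac12|^q+|x_i-\frac12|^q}2\Bigr]\\
&\qquad+\frac{cq^2}{S^2}\sum_i\Bigl[\bigl(x_i+\tfrac12\bigr)^{\jp{2q-1}}-\bigl(x_i-\tfrac12\bigr)^{\jp{2q-1}}\Bigr]+O(|x|^{-2}).
\end{align*}
The brackets in the second line are $O(\jp{x_i}^{q-2})$. The third line is $O(|x|^{-2})$, and $|x|^{-2}\lesssim|x|^{-q}\sum_i\jp{x_i}^{q-2}$. This proves \eqref{eq:LU}, and the tail bound follows since $q-2>-1$. Finally, \eqref{eq:DU} and Theorem~\ref{thm:periodic} give
\begin{equation}\label{eq:GU}
|\nabla(G-U)|=o(|x|^{-\gamma-1}).
\end{equation}
So $\sum_XLU=\lim_Rh(U,\eta_R)=\lim_Rh(G,\eta_R)=1$.
\end{proof}

\subsection{A Liouville-type Theorem}
The linearisation at $\Gamma$ is a multiple of
\[
\mathcal M\psi:=\sum_i\partial_i\bigl(|\partial_i\Gamma|^{p-2}\partial_i\psi\bigr).
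\]
Its coefficients contain the factors $|z_i|^{2-q}$, which need not be locally integrable. We therefore use only \emph{admissible} test functions
\[
\psi(z)=\Theta(|z_1|^q,\dots,|z_d|^q),\qquad\Theta\in C_c^\infty(\RR^d)\text{ constant near }0.
\]
For these, $|\partial_i\Gamma|^{p-2}\partial_i\psi$ is a compactly supported $C^1$ function of size $O(|z_i|)$. The polynomials in the next proof are the classical orthogonal polynomials on the simplex, see \cite{DX}.

\begin{lemma}\label{lem:Liouville}
Let $f\in L^\infty_{\mathrm{loc}}(\RR^d\setminus\{0\})$ be symmetric, with $\int f\mathcal M\psi=0$ for all admissible $\psi$. Assume that its essential oscillation satisfies
\begin{equation}\label{eq:growth}
\osc_{\{r\leq\rho\leq2r\}}f\leq r^{-\gamma}\max\{1,r^{-2}\},\qquad r\in2^{\ZZ}.
\end{equation}
Then $f$ is constant.
\end{lemma}
\begin{proof}
Use the coordinates $s_i=|z_i|^q$ and $\tau=\sum_is_i=\rho^q$. On each orthant, Lebesgue measure becomes $\tau^{m-1}\dd\tau\dd\mu(s/\tau)$ for a finite measure $\mu$ on the standard simplex. Up to a constant factor,
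\[
\mathcal M\psi=\tau^{\kappa-m}\Bigl(\mathcal B\Theta+\frac{\kappa-m}\tau\sum_is_i\partial_{s_i}\Theta\Bigr),\qquad\mathcal B:=\sum_i\Bigl(s_i\partial_{s_i}^2+\frac1q\partial_{s_i}\Bigr).
\]
Let $\mathcal P_k$ be the space of homogeneous polynomials $P(s)$ of degree $k$ with $\mathcal BP=0$. For $P\in\mathcal P_k$ and smooth $F$,
\begin{equation}\label{eq:B}
\mathcal B(F(\tau)P)=\bigl(\tau F''+(m+2k)F'\bigr)P.
\end{equation}
For $j\geq1$ this shows that $\mathcal B(\tau^jP)$ is a non-zero multiple of $\tau^{j-1}P$. By induction on the degree, every polynomial is a sum of terms $\tau^jP$. So the spaces $\mathcal P_k$ span a dense subspace of the continuous functions on the simplex.

For $P\in\mathcal P_k$ let $f_P(\tau):=\int f(\tau s)P(s)\dd\mu(s)$. Testing with $\Theta=\chi(\tau)\tau^{-k}P$, where $\chi\in C_c^\infty(0,\infty)$, and using \eqref{eq:B}, we get
\begin{equation}\label{eq:ODE}
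\int_0^\infty f_P\,\bigl((\tau^\kappa\chi')'-k(k+m-1)\tau^{\kappa-2}\chi\bigr)\dd\tau=0.
\end{equation}
By the divergence theorem this also holds for $f=1$, which forces $\int P\dd\mu=0$ for $k\geq1$. Since $\gamma/q=\kappa-1$, \eqref{eq:growth} now gives
\[
|f_P(\tau)|\lesssim\tau^{1-\kappa}\max\{1,\tau^{-2/q}\},\qquad k\geq1.
\]

If $k=1$, the coefficients of $P$ sum to zero, and $f_P=0$ by symmetry. Let $k\geq2$. Then \eqref{eq:ODE} gives $f_P=c_+\tau^{\vartheta}+c_-\tau^{1-\kappa-\vartheta}$, where $\vartheta$ is the positive root of $\vartheta(\vartheta+\kappa-1)=k(k+m-1)$. We have $\vartheta>2/q$, because $q>1$ and $\kappa<d$ imply
\[
\frac2q\Bigl(\frac2q-1+\kappa\Bigr)<2+\frac{2d}q=2(1+m)\leq k(k+m-1).
\]
The bound as $\tau\to0$ thus gives $c_-=0$. Since $1-\kappa<1/q<\vartheta$, the bound as $\tau\to\infty$ gives $c_+=0$.

Hence $f$ depends on $\tau$ only. For $k=0$, \eqref{eq:ODE} also holds if $\chi$ is merely constant near $0$. Then $\tau^\kappa\chi'$ is an arbitrary test function on $(0,\infty)$, so $f$ is constant.
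\end{proof}

\subsection{The Equation for the Remainder}
Let $v:=G-U$. For $R\in2^\NN$ put
\[
Z_R:=\{x\in\ZZ^d:R\leq\rho(x)\leq2R\},\qquad\Omega(R):=R^\gamma\osc_{Z_R}v.
\]
Consecutive shells $Z_R$ intersect, and $\Omega(R)\to0$ by \eqref{eq:GU}. If $\Omega(R)>0$, we set $v_R:=R^\gamma(v-v(Re_1))/\Omega(R)$, so that $\osc_{Z_R}v_R=1$. For large $|x|$ we have $D_iU\neq0$, and we define
\[
\beta_i:=R^{(\gamma+1)(p-2)}\int_0^1\phi'(D_iU+tD_iv)\dd t,\qquad\EE_R(f,\psi):=R^{2-d}\sum_x\sum_i\beta_iD_ifD_i\psi.
\]
If $\psi\in C_c(X)$ is constant on a large enough neighbourhood of $0$, then $\sum_XLU=1$ gives
\begin{equation}\label{eq:lin}
\EE_R(v_R,\psi)=\frac{h(G,\psi)-h(U,\psi)}{\Omega(R)}=\frac1{\Omega(R)}\sum_X(\psi(0)-\psi)LU.
\end{equation}

Fix $K\geq8$, let $R$ be large, and consider the region $R/K\leq\rho\leq KR$. Constants may depend on $K$. Put $t_i:=\jp{x_i}/R$. By \eqref{eq:DU} and \eqref{eq:GU}, $t_i^{q-1}\lesssim R^{\gamma+1}(|D_iU|+|D_iG|)\lesssim1$. As $(q-1)(p-2)=2-q$, \eqref{eq:elem} yields
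\[
\min\{1,t_i^{2-q}\}\lesssim\beta_i\lesssim\max\{1,t_i^{2-q}\}.
\]
We record two consequences. Let $\theta:=\min\{1/2,q-1\}$. For any set $I$ of points of the region which lie on one line in direction $e_i$,
\begin{equation}\label{eq:line}
\frac1R\sum_I\Bigl(\frac1{\beta_i}+t_i^{q-2}\Bigr)\lesssim\Bigl(\frac{\#I}R\Bigr)^\theta\lesssim1.
\end{equation}
If $\psi$ is a $\Lambda$-Lipschitz function of $(|x_j/R|^q)_j$, then $|D_i\psi|\lesssim\Lambda t_i^{q-1}/R$, and so
\begin{equation}\label{eq:cut}
\beta_i|D_i\psi|^2\lesssim\Lambda^2R^{-2}.
\end{equation}

For a subset $B$ of the region let $\vol B:=R^{-d}\#B$. Let its \emph{shadow} $\sh B$ be $R^{1-d}$ times the number of coordinate lines which meet $B$. Then $\vol B\lesssim\sh B\lesssim1$, and $\vol B\leq(\sh B)^{d/(d-1)}$.

\begin{lemma}\label{lem:cacc}
Assume that $R^2\Omega(R)\geq1$ and that $|v_R|\leq M$ on the region. Let $W=(\pm v_R-t)_+$ with $|t|\leq M$. Let $\eta=\chi(\rho/R)$, where $0\leq\chi\leq1$ is $\Lambda$-Lipschitz, $\Lambda\geq1$, and supported in $[2/K,K/2]$. Then $B:=\{\eta W>0\}$ satisfies
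\[
R^{1-d}\sum_I\max_I(\eta W)^2\lesssim\EE_R(\eta W,\eta W)\lesssim\Lambda^2(\vol B)^{2\theta}(\sh B)^{1-2\theta}.
\]
Here $I$ runs over all coordinate lines, and the constants depend only on $p,d,K,M$.
\end{lemma}
\begin{proof}
The first inequality follows from \eqref{eq:line} and the Cauchy--Schwarz inequality on each line. For the second, note that
\[
\pm D_iv_R\,D_i(\eta^2W)\geq D_iW\,D_i(\eta^2W)=|D_i(\eta W)|^2-W\,W(\cdot+e_i)\,|D_i\eta|^2.
\]
The last term vanishes unless the edge meets $B$. So \eqref{eq:lin}, \eqref{eq:cut} and \eqref{eq:LU} give
\[
\EE_R(\eta W,\eta W)\lesssim\Lambda^2\vol B+R^{-d}\sum_x\sum_it_i^{q-2}\eta W.
\]
By \eqref{eq:line}, the first inequality of the lemma and H\"older's inequality, the last term is
\[
\lesssim R^{1-d}\sum_I\Bigl(\frac{\#(B\cap I)}R\Bigr)^\theta\max_I(\eta W)\lesssim\EE_R(\eta W,\eta W)^{1/2}(\vol B)^\theta(\sh B)^{1/2-\theta}.
\]
Young's inequality and $\vol B\lesssim\sh B$ finish the proof.
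\end{proof}

\subsection{Proof of Theorem~\ref{thm:lattice}}
\begin{proof}[Proof of the expansions]
We show that $R^2\Omega(R)$ is bounded. Suppose it is not. As $\Omega\to0$, the function $\Omega(R)\min\{R,n\}^2$ attains its maximum at some $R_n$. The maxima tend to $\infty$ with $n$. Hence $R_n^2\Omega(R_n)\to\infty$, $R_n\to\infty$, and
\[
\Omega(rR_n)\leq\Omega(R_n)\max\{1,r^{-2}\}\qquad\text{whenever }rR_n\in2^\NN.
\]
From now on $R=R_n$. Then $\osc_{Z_{rR}}v_R\leq r^{-\gamma}\max\{1,r^{-2}\}$. In particular, for each $K$ the functions $v_R$ are uniformly bounded on $R/K\leq\rho\leq KR$. Let $f_n(z)$ be the value of $v_R$ at the lattice point nearest to $Rz$.

\emph{1. Claim: A subsequence of $(f_n)$ converges in $L^1_{\mathrm{loc}}(\RR^d\setminus\{0\})$ to a constant $c$.}

Lemma~\ref{lem:cacc} with $t=-M$ shows that $R^{2-d}\sum\beta_i|D_iv_R|^2$, summed over any of these regions, is bounded. By \eqref{eq:line} and the Cauchy--Schwarz inequality, so is $R^{1-d}\sum|D_iv_R|$. Thus $(f_n)$ is locally bounded in $BV$. A subsequence converges in $L^1_{\mathrm{loc}}$ to a symmetric function $f$ which satisfies \eqref{eq:growth}. For $x/R$ in a compact subset of $\mathcal O$, \eqref{eq:DU} and \eqref{eq:GU} give
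\[
\beta_i(x)=(p-1)|\partial_i\Gamma(x/R)|^{p-2}+o(1)\asymp1.
\]
So the rescaled difference quotients $RD_iv_R$ converge to $\partial_if$ weakly in $L^2_{\mathrm{loc}}(\mathcal O)$.

Let $\psi$ be admissible. By \eqref{eq:lin} and Lemma~\ref{lem:U},
\[
|\EE_R(v_R,\psi(\cdot/R))|\lesssim(R^2\Omega(R))^{-1}\to0.
\]
Let $\chi_\delta(z):=\prod_j\chi(z_j/\delta)$, where $0\leq\chi\leq1$ is smooth, vanishes near $0$ and equals $1$ outside $[-1,1]$. Inserting $\chi_\delta(x/R)$ into the sum $\EE_R(v_R,\psi(\cdot/R))$ affects $O(\delta R^d)$ terms when $R\geq1/\delta$. By \eqref{eq:cut} and the Cauchy--Schwarz inequality, it changes the sum by $O(\delta^{1/2})$. Letting $n\to\infty$, we get
\[
\int\chi_\delta\sum_i|\partial_i\Gamma|^{p-2}\partial_if\,\partial_i\psi=O(\delta^{1/2}).
\]
Now integrate by parts. Since $|\partial_i\Gamma|^{p-2}\partial_i\psi=O(|z_i|)$, its product with $\partial_i\chi_\delta$ is bounded and supported on a set of measure $O(\delta)$. Letting $\delta\to0$ gives $\int f\mathcal M\psi=0$. The claim follows from Lemma~\ref{lem:Liouville}.

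\emph{2. Claim: For large $n$ in this subsequence, $|v_R-c|\leq1/3$ on $Z_R$.}

Let $J_k:=[1-2^{-k-1},2+2^{-k-1}]$. Let $\eta_k$ be a $2^{k+2}$-Lipschitz function of $\rho/R$ with values in $[0,1]$ which equals $1$ on $J_{k+1}$ and vanishes outside $J_k$. Put
\[
W_k:=\bigl(\pm(v_R-c)-\tfrac13+2^{-k-2}\bigr)_+,\qquad B_k:=\{\eta_kW_k>0\}.
\]
On $B_{k+1}$ we have $\eta_kW_k\geq2^{-k-3}$. So Lemma~\ref{lem:cacc} gives
\[
\sh B_{k+1}\lesssim16^k(\vol B_k)^{2\theta}(\sh B_k)^{1-2\theta}\leq16^k(\sh B_k)^{1+2\theta/(d-1)}.
\]
By the first claim $\vol B_0\to0$ as $n\to\infty$, and hence $\sh B_1\to0$. For fixed large $n$, \eqref{eq:iter} then shows that $\sh B_k\to0$ as $k\to\infty$. So $B_k$ is eventually empty, which proves the claim.

This contradicts $\osc_{Z_R}v_R=1$. Hence $\osc_{Z_R}v\lesssim R^{-\gamma-2}$. As $\gamma+2>0$, summation over the shells gives \eqref{eq:sharp}. If $p<d$, both $G$ and $U$ tend to zero, so $a=0$.

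By \eqref{eq:H}, $S-\rho^q$ is $O(|x|^{q-2})$ for $p\leq2$ and $O(1)$ for $p>2$. Taylor's formula for $S\mapsto g(S^{1/q})$ at $\rho^q$ gives the two stated expansions. For $p>2$ its remainder is $O(|x|^{-\gamma-2q})$, and $2q>2$.
\end{proof}

\begin{proof}[Proof of sharpness]
Let $p>2$. Strict concavity of $t^{q-1}$ gives $(n+1)^q-n^q<q(n+\frac12)^{q-1}$ for $n\geq0$. By \eqref{eq:H}, $n^q-H(n)$ decreases strictly to $0$, and is therefore positive. Evaluating \eqref{eq:layer} on a coordinate axis shows that the upper limit in the theorem is positive.

Let $p\leq2$ and suppose that $G-\Gamma-a=o(|x|^{-\gamma-2})$. We consider only points with $x/R$ in a compact subset of $\mathcal O$. There $\Gamma$ is smooth, its partial derivatives do not vanish, and $\sum_i\partial_i\phi(\partial_i\Gamma)=0$. Taylor's formula gives $R^{d+2}L\Gamma(x)=-F(x/R)+o(1)$, where
\[
F:=\frac1{24}\sum_i\Bigl[\partial_i^3\phi(\partial_i\Gamma)+\partial_i\bigl(\phi'(\partial_i\Gamma)\,\partial_i^3\Gamma\bigr)\Bigr].
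\]
Define $\EE_R$ with $\Gamma$ in place of $U$, so that $\beta_i\asymp1$. The functions $W:=R^{\gamma+2}(G-\Gamma-a)$ tend to zero uniformly and satisfy
\[
\EE_R(W,\psi)=R^{-d}\sum_x(F(x/R)+o(1))\psi(x).
\]
Let $\eta$ be a rescaled function from $C_c^\infty(\mathcal O)$. Testing with $\eta^2W$ shows that $\EE_R(\eta W,\eta W)\to0$. Since this holds for every such $\eta$, testing with $\eta$ shows that $F=0$ on $\mathcal O$.

For $p=2$ this is false, because $F=\frac1{12}\sum_i\partial_i^4\Gamma$ and each $\partial_i^4\Gamma$ is positive near $e_1$. For $p<2$, fix non-zero $z_2,\dots,z_d$ and let $z_1\downarrow0$. Since $\phi(\partial_i\Gamma)=-z_i/(d\omega\rho^d)$ and $q>2$, all terms of $F$ stay bounded except possibly the $z_1$-derivative of
\[
\phi'(\partial_1\Gamma)\,\partial_1^3\Gamma=(p-1)\phi(\partial_1\Gamma)\frac{\partial_1^3\Gamma}{\partial_1\Gamma}=-\frac{q-2+o(1)}{d\omega\,\rho^d\,z_1}.
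\]
This function is unbounded, and hence so is its derivative. Again $F\neq0$.
\end{proof}

\section{Optimal Hardy Weights}\label{sec:hardy}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
We first check the assumptions of Proposition~\ref{prop:Fischer} for $|G|$. If $p<d$, then $G>0$, and $LG/G^{p-1}$ is a Hardy weight by Picone's inequality, see \cite[Theorem~3.1]{Fis}. If $p\geq d$, the comparison principle gives $G\leq0$, and $G=0$ outside $V$. As $G$ is harmonic on the connected set $V$ and tends to $-\infty$, we have $G<0$ on $V$. Moreover, $b(\cdot,o)$ is a Hardy weight in $V$. In both cases the remaining assumptions follow from $G/\Gamma\to1$. So $w$ is optimal.

Now let $u$ be as in the theorem, which includes $u=|G|$. After a change on a finite set we may assume $u>0$ on $X$. Take $t>0$ small if $u\to0$, and large if $u\to\infty$. Then $T_{t,2t}u$ is constant on the support of $Lu$, and it equals another constant outside a finite set. As $h(u,T_{t,2t}u)>0$, Green's formula gives $\sum_XLu\neq0$. So \eqref{eq:main} holds with $\lambda\neq0$. The constant $a$ vanishes if $p<d$ and is negligible otherwise. Hence $\tau_y:=\nabla_{y,x}u/u(x)$ satisfies
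\[
\tau_y=\frac{g'(\rho(x))}{g(\rho(x))}\bigl(\nabla_{y,x}\ell_{\partial\rho(x)}+o(1)\bigr)=O(|x|^{-1}),\qquad y\sim x.
\]
For large $|x|$ we have $\sum_yb(x,y)\phi(\tau_y)=0$. Moreover,
\[
\phi\bigl((1+\tau)^{1/q}-1\bigr)=\phi(\tau/q)\Bigl(1-\frac\tau{2q}+O(\tau^2)\Bigr),\qquad\tau\to0.
\]
Therefore
\begin{equation}\label{eq:wu}
\begin{split}
w_u(x)&=\sum_yb(x,y)\Bigl[\phi(\tau_y/q)-\phi\bigl((1+\tau_y)^{1/q}-1\bigr)\Bigr]\\
&=\frac{1+O(|x|^{-1})}2\sum_yb(x,y)|\tau_y/q|^p,
\end{split}
\end{equation}
and \eqref{eq:w} follows.

On the Euclidean lattice, \eqref{eq:sharp} and \eqref{eq:DU} give
\[
|\nabla_{x,x\pm e_i}G|=c_0\,\bigl|x_i\pm\tfrac12\bigr|^{q-1}\rho(x)^{-\gamma-q}+O(|x|^{-\gamma-2}).
\]
As $(q-1)p=q$, it follows that $\frac12\sum_{y\sim x}|\nabla_{x,y}G|^p=|g'(\rho(x))|^p(1+O(|x|^{-1}))$. Also $G=(\Gamma+a)(1+O(|x|^{-1}))$. Inserting both in \eqref{eq:wu} proves \eqref{eq:wlattice}.
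\end{proof}

\section{Applications and Examples}\label{sec:examples}

\begin{example}[The Hardy constant at infinity]
Let $\#Y=1$ and $\epsilon>0$. By Theorem~\ref{thm:hardy}, there is $R$ such that
\[
h(\psi)\geq(1-\epsilon)\sum_xw^H(\rho(x))|\psi(x)|^p,\qquad\psi\in C_c(X\setminus Q_R).
\]
With $1+\epsilon$ in place of $1-\epsilon$, this fails for every $R$.
\end{example}

\begin{example}[Capacities]
On the Euclidean lattice let $\operatorname{cap}_R$ be the minimum of $h(\psi)$ over all $\psi$ which are supported in $\{|x|_q<R\}$ and satisfy $\psi(0)=1$. It equals $G_R(0)^{1-p}$, where $G_R$ is the Dirichlet Green's function of this set. On the exterior boundary, $G=g(R)+a+O(R^{-\gamma-1})$ by Theorem~\ref{thm:lattice}. The comparison principle gives
\[
\operatorname{cap}_R^{-1/(p-1)}=G(0)-a-g(R)+O(R^{-\gamma-1}).
\]
For $p=d$ this reads $\operatorname{cap}_R=(c_0\log R-a+O(1/R))^{1-d}$. The leading order was found in \cite{CNS}.
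\end{example}

\begin{example}[Triangular lattice]
In the regular embedding with unit edges and unit weights, $N(\xi)^p=\sum_{j=1}^3|s_j\cdot\xi|^p$ for three unit vectors $s_j$ at mutual angles of $120^\circ$. For $p=4$ this equals $\frac98|\xi|_2^4$. So the optimal $4$-Hardy weight is asymptotically rotation invariant, and $w(x)=(\frac9{128}+o(1))|x|_2^{-4}$.
\end{example}

\begin{example}[Subdivided lattice]
Insert a vertex in the middle of every edge of $\ZZ^d$, and give all edges weight one. Then $N^p=2^{1-p}|\cdot|_p^p$ and $\rho=2^{1/q}|\cdot|_q$. One finds $\pi=1/2$ at the original vertices, and $\pi(x)=|\bar x_i|^q/(2|\bar x|_q^q)$ at the midpoints of edges in direction $e_i$. So the factor $\pi$ in \eqref{eq:w} cannot be omitted, and it can vanish in certain directions.
\end{example}

\end{document}
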